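\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sharp asymptotics for non-crossing partitions on surfaces]{Sharp asymptotics for non-crossing partitions\\ on surfaces of fixed and growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\Sigma(n)$ count the non-crossing partitions of $n$ points on the boundary of a surface $\Sigma$. Ru\'e, Sau and Thilikos bounded this number from above and left its subexponential growth open. We obtain an asymptotic equivalent of $C_\Sigma(n)$ for every surface, orientable or not. We then let the genus grow. For the orientable surface of genus $g$ with one boundary component we give an explicit equivalent, uniform in $g\le(1/2-\varepsilon)n$. In this range, partitions and their cellular drawings are asymptotically equinumerous exactly when $g=o(n)$. Finally, for a fixed number of boundary components, we find the asymptotics of $\log C_\Sigma(n)$ with no restriction on the genus.
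\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ points on a circle is \emph{non-crossing} when the convex hulls of its blocks are disjoint. Such partitions are counted by the Catalan number $\Cat(n)=\frac1{n+1}\binom{2n}{n}$. Each of them has essentially one drawing on the disk, so counting partitions amounts to counting drawings. On other surfaces a partition may have many drawings, and the aim of this paper is to measure the resulting overcount.

\para{Non-crossing partitions on surfaces.}
Let $\Sigma$ be a compact connected surface with Euler characteristic $\chi$ and $\beta\ge1$ boundary components. A partition of a finite set of boundary points is \emph{non-crossing on $\Sigma$} if its blocks lie in pairwise disjoint closed connected subsets of $\Sigma$. As in~\cite{RST}, $C_\Sigma(n)$ counts these partitions over all ways of distributing $n$ points among the boundary components. Put $\alpha=\beta-3\chi/2$. Ru\'e, Sau and Thilikos~\cite{RST} counted drawings and deduced that
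\[
\Cat(n)\le C_\Sigma(n)=O\left(n^{\alpha-1}4^n\right).
\]
The two sides differ by a factor of order $n^{\alpha+1/2}$. They posed the problem of finding better lower bounds, and we know of no later work that closes this gap.

Related enumerations keep track of the cyclic order of each block. This is the case for annular non-crossing permutations~\cite{MN} and for the polygon diagrams of Do, He and Mathews~\cite{DHM}. The genus of a partition studied in~\cite{CH,Hock,Zuber} is computed with every block in increasing order, whereas here all orders are allowed. For instance, $\{1,3,5\},\{2,4,6\}$ has genus two in that sense, but is non-crossing on the torus with one hole.

\para{Our results and techniques.}
Our first result (Theorem~\ref{thm:fixed}) solves the problem of~\cite{RST}. For every $\Sigma$ other than the disk,
\begin{equation}\label{eq:fixed}
C_\Sigma(n)=\frac{4^{2\chi-\beta}\,a(\Sigma)}{\Gamma(\alpha)}\;n^{\alpha-1}\,4^n\left(1+O(n^{-1/2})\right),
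\end{equation}
where the positive integer $a(\Sigma)$ is the number of cubic schemes, defined in Subsection~\ref{ss:schemes}.

Our second result (Theorem~\ref{thm:growing}) allows the genus to be linear in $n$. Write $C_g(n)$ for $C_\Sigma(n)$ when $\Sigma$ is orientable of genus $g$ with one boundary component, and $P_g(n)$ for the number of cellular drawings on this surface. For $1\le g<n/2$, define $v$, $x>0$ and $\eta_g$ by
\begin{equation}\label{eq:param}
v=n+1-2g,\qquad \frac{\sinh x}{x}=\frac{n+1}{v},\qquad \eta_g=\frac{\sqrt{2\pi g}\,(g/e)^g}{g!},
\end{equation}
and set
\[
\lambda(x)=2\sinh^2x-\frac{x^2}{2},\qquad
\Phi(n,g)=\eta_g\,\frac{(n-1)!}{v!}\cdot\frac{(2x)^v\coth^{n+1}(x/2)}{\pi\cosh(x/2)\sqrt{8\left(\cosh x-\frac{\sinh x}{x}\right)}}.
\]
Then, for every $\varepsilon>0$ and uniformly in $1\le g\le(1/2-\varepsilon)n$,
\begin{equation}\label{eq:growing}
C_g(n)\sim e^{-\lambda(x)}\,P_g(n)\sim e^{-\lambda(x)}\,\Phi(n,g).
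\end{equation}

Our third result (Theorem~\ref{thm:log}) covers all genera. Let $h=2-\beta-\chi$ be the Euler genus of $\Sigma$. For fixed $\beta$, uniformly over all surfaces,
\begin{equation}\label{eq:log}
\log C_\Sigma(n)\sim n\log4+\min(h,n)\log n .
\end{equation}

The main tool is an auxiliary map that compares two drawings of one partition. On a fixed surface, it shows that a drawing whose dual graph has no short cycle is unique. In linear genus short cycles do occur. We prove that, as long as they are far apart, the only ambiguity comes from sliding a handle attached to a single block. A Poisson limit for these handles gives the factor $e^{-\lambda(x)}$.

Several ideas are borrowed. The decomposition into schemes comes from~\cite{BR,CMS,RST}. Our uniqueness statements are analogues of those for graph embeddings of large width~\cite{ST,Th}, which were used to pass from maps to graphs in~\cite{CFGMN}. Our sparseness condition is a version of tangle-freeness~\cite{Bor}. To estimate $P_g(n)$ we adapt to bipartite maps the use of the bijection of~\cite{CFF} made in~\cite{ACCR}; see~\cite{EFLW} for all one-face maps. Janson and Louf~\cite{JL} proved a Poisson law for short cycles in one-face maps of high genus. Cutting along short cycles and applying ratio estimates is a standard method in that area; see for example~\cite{Louf}.

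\para{Application to algorithmic graph theory.}
In~\cite{RSTalg}, non-crossing partitions bound the size of dynamic programming tables for graphs on surfaces. Estimate~\eqref{eq:log} shows how far the genus can grow before this count ceases to be single-exponential. For fixed $\beta$, we have $C_\Sigma(n)=2^{O(n)}$ if and only if $h=O(n/\log n)$, and $C_\Sigma(n)^{1/n}\to4$ if and only if $h=o(n/\log n)$.

\para{Outline of the paper.}
Section~\ref{s:back} collects the background. Section~\ref{s:draw} encodes drawings by maps and introduces the comparison map. Sections~\ref{s:fixed}, \ref{s:growing} and~\ref{s:log} prove \eqref{eq:fixed}, \eqref{eq:growing} and~\eqref{eq:log}, in this order.

\section{Background and definitions}\label{s:back}

We fix our conventions on graphs and maps, and state the two enumerative results that we quote.

\subsection{Graphs, surfaces and maps}
Graphs may have multiple edges, and two parallel edges form a cycle of length two. The \emph{rank} of a graph with $c$ components is $|E|-|V|+c$. To \emph{split} a vertex is to distribute its edges among several new vertices. A cycle of the split graph is a closed trail of the original one, so splitting does not increase the rank.

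We write $\overline\Sigma$ for the closed surface obtained by capping each boundary component of $\Sigma$ with a disk. Its Euler genus is $h=2-\beta-\chi$, so that
\begin{equation}\label{eq:alpha}
\alpha=\tfrac32h+\tfrac52\beta-3 .
\end{equation}
A \emph{map} is a cellular embedding of a graph in a closed surface, which may be disconnected. Bipartite maps come with a proper colouring in black and white. By Euler's formula, a connected map of rank $r$ and Euler genus $h$ has $r+1-h$ faces.

\subsection{Maps and matchings}
Let $\mu,\nu,\gamma$ be perfect matchings of a finite set. Together they form a cubic graph with three edge colours. Gluing a disk along every cycle of $\mu\cup\nu$, of $\mu\cup\gamma$ and of $\nu\cup\gamma$ gives a closed surface, which is orientable if the cubic graph is bipartite. Place a black vertex in each disk of the first kind and a white vertex in each disk of the second kind, and draw an edge across each pair of $\mu$. We obtain a bipartite map $M(\mu;\nu,\gamma)$, whose faces correspond to the cycles of $\nu\cup\gamma$. Every bipartite map without isolated vertices arises in this way, from matchings on the sides of its edges.

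\subsection{Enumerative tools}
The series of rooted plane trees by edges is $T=2/(1+u)$, where $u=\sqrt{1-4z}$. We use the following case of the transfer theorems~\cite[Chapter VI]{FS}. Let $F$ be a rational function with no pole in $\{\mathrm{Re}\,u\ge0\}$ except possibly at $0$. If $F(u)=cu^{-k}+O(u^{1-k})$ at $0$, with $k\ge1$, then
\[
[z^n]F(\sqrt{1-4z})=\Big(\frac{c}{\Gamma(k/2)}+O(n^{-1/2})\Big)n^{k/2-1}4^n .
\]

A \emph{C-decorated tree} is a rooted plane tree together with a permutation of its vertices, all of whose cycles have odd length and carry a sign. Its underlying graph is obtained by merging the vertices in each cycle.

\begin{prop}[Chapuy, F\'eray and Fusy~{\cite[Theorem 5]{CFF}}]\label{prop:CFF}
There is a $2^{n+1}$-to-one correspondence from C-decorated trees with $n$ edges and $n+1-2g$ cycles to rooted orientable one-face maps of genus $g$ with $n$ edges. It preserves the underlying vertex-rooted graph.
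\end{prop}

\section{Non-crossing partitions and their drawings}\label{s:draw}

In Subsection~\ref{ss:draw} we attach a bipartite map to each drawing. In Subsection~\ref{ss:compare} we give a first condition under which the partition determines this map.

\subsection{Drawings and dual maps}\label{ss:draw}
The boundary components of $\Sigma$ are labelled and directed, coherently if $\Sigma$ is orientable. A \emph{distribution} is a tuple of non-negative integers $(n_1,\dots,n_\beta)$ with sum $n$. It places $n_j$ points, labelled in cyclic order, on the $j$th component. Thus $C_\Sigma(n)$ is the number of pairs formed by a distribution and a non-crossing partition of its points.

Enlarge each point $p$ to a short boundary interval from $p^-$ to $p^+$. A \emph{drawing} of a partition is a family of disjoint closed disks, one for each block, each meeting $\partial\Sigma$ exactly in the intervals of its block. A partition is non-crossing if and only if it has a drawing. Indeed, disjoint compact connected sets have disjoint connected open neighbourhoods, and inside these we may join the points of each block by a tree and thicken it.

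Consider three matchings of the $2n$ endpoints. The matching $\iota$ pairs $p^-$ with $p^+$. The matching $\gamma$ pairs $p^+$ with $q^-$, where $q$ follows $p$ on the boundary. The matching $\mu$ pairs the two ends of each side of a disk that runs through the interior of $\Sigma$. The \emph{dual map} of the drawing is $M(\mu)=M(\mu;\iota,\gamma)$, and $G(\mu)$ denotes its graph. It has $n$ edges, its black vertices are the blocks, and its faces are the boundary components that carry points.

Let $N\subset\overline\Sigma$ be the union of the disks of the drawing with the caps of these boundary components. The surface of $M(\mu)$ is obtained by capping the boundary circles of $N$. Hence the Euler genera of the components of $M(\mu)$ add up to at most $h$. Moreover, if $M(\mu)$ is connected and has Euler genus $h$, comparing Euler characteristics shows that all components of $\overline\Sigma\setminus N$ are disks.

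A drawing and its matching are \emph{cellular} if every $n_j$ is positive and all components of $\overline\Sigma\setminus N$ are disks. These correspond to the irreducible bipartite subdivisions of~\cite{RST}. Let $P_\Sigma(n)$ be the number of cellular matchings, over all distributions. Equivalently, $P_\Sigma(n)$ counts the bipartite maps on $\overline\Sigma$ with $n$ edges and $\beta$ labelled faces, where each face has a marked white corner and a direction, the directions being coherent in the orientable case.

\subsection{Comparing two drawings}\label{ss:compare}
Let $\mu$ and $\mu'$ be the matchings of two drawings of the same partition. Their \emph{comparison map} is $K=M(\mu;\mu',\gamma)$. It has two properties.
\begin{enumerate}
\item[(K1)] The graph of $K$ is obtained from $G(\mu)$ by splitting black vertices, because each cycle of $\mu\cup\mu'$ stays within one block. The black leaves of $K$ correspond to the pairs common to $\mu$ and $\mu'$.
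\item[(K2)] The faces of $K$ are the cycles of $\mu'\cup\gamma$, that is, the white vertices of $M(\mu')$.
\end{enumerate}
Call a component of $K$ \emph{trivial} if all its black vertices are leaves. A trivial component has one white vertex and one face. A non-trivial component that is a tree has at least two white vertices and one face.

\begin{lemma}\label{lem:girth}
Let $\mu$ be cellular, and suppose that $G(\mu)$ has no cycle of length at most $4-2\chi$. Then no other cellular matching has the same distribution and partition.
\end{lemma}

\begin{proof}
Suppose that $\mu'\ne\mu$ is such a matching. The maps $M(\mu)$ and $M(\mu')$ have the same numbers of edges, faces and black vertices, and so the same number of white vertices. By (K2), $K$ has as many faces as white vertices. Since $\mu\neq\mu'$, some non-trivial component has $w$ white vertices and $f\ge w$ faces. This component is not a tree. The rank of $G(\mu)$ is $1-\chi$, so (K1) and Euler's formula give $w\le f\le2-\chi$. The component therefore has a cycle of length at most $2w\le4-2\chi$. This cycle is a closed trail of $G(\mu)$, a contradiction.
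\end{proof}

\section{Asymptotic enumeration on a fixed surface}\label{s:fixed}

In this section $\Sigma$ is fixed and is not a disk. We count the cellular matchings, show that the other matchings are negligible, and apply Lemma~\ref{lem:girth}. The first two steps follow the plan of~\cite{RST}. We carry them out in full because we need the constant and the error terms.

\subsection{Schemes}\label{ss:schemes}
A \emph{scheme} is a map on $\overline\Sigma$ with $\beta$ labelled and directed faces (coherently, in the orientable case), with exactly one leaf in each face and all other vertices of degree at least three. It is \emph{cubic} if all these other vertices have degree three. Let $a(\Sigma)$ be the number of cubic schemes.

A scheme with $e$ edges has $e+\chi-\beta$ vertices that are not leaves. Summing degrees gives $e\le2\beta-3\chi=2\alpha$, with equality exactly for cubic schemes. Thus there are finitely many schemes. Any scheme can be made cubic by expanding vertices into edges, so $a(\Sigma)\geq1$.

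\begin{lemma}\label{lem:cellular}
The number $P_\Sigma(n)$ is given by the right-hand side of~\eqref{eq:fixed}. For fixed $\ell$, only $O(n^{\alpha-3/2}4^n)$ cellular matchings $\mu$ have a cycle of length at most $\ell$ in $G(\mu)$.
\end{lemma}

\begin{proof}
In each marked corner of $M(\mu)$, attach a new edge ending at a marked black leaf. Repeatedly delete unmarked leaves, and then suppress the vertices of degree two. Since $M(\mu)$ has rank $1-\chi\ge1$, the result is a scheme.

To reverse this operation, colour the leaves of a scheme black and its other vertices arbitrarily. Replace each edge by a path of positive length, which is odd if its ends have different colours and even otherwise. Then graft a plane tree in every corner, except in the $\beta$ corners at the leaves. Schemes have no non-trivial automorphisms, so this is a bijection.

There are twice as many corners as edges, so each edge of a path has weight $y=zT^2=(1-u)/(1+u)$. Paths of odd and of even length have the respective series
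\[
\frac{y}{1-y^2}=\frac{1-u^2}{4u},\qquad \frac{y^2}{1-y^2}=\frac{(1-u)^2}{4u}.
\]
A coloured scheme contributes the product of these series over its edges, multiplied by $(zT)^{-\beta}=(2/(1-u))^\beta$. The last factor accounts for the added edges and the excluded corners. With $e\geq\beta$ edges, the contribution is a Laurent polynomial in $u$ with leading term $2^\beta(4u)^{-e}$. A cubic scheme has $2^{\beta-2\chi}$ colourings, and hence
\[
\sum_nP_\Sigma(n)z^n=2^{\beta}\,2^{\beta-2\chi}\,4^{3\chi-2\beta}a(\Sigma)\,u^{-2\alpha}+O(u^{1-2\alpha}).
\]
The leading coefficient equals $4^{2\chi-\beta}a(\Sigma)$, and the first claim follows by transfer.

If $G(\mu)$ has a cycle of length at most $\ell$, one of the paths has length at most $\ell$. Replacing the series of that path by a polynomial in $y$ leaves a pole of order at most $2\alpha-1$ at $u=0$. This proves the second claim.
\end{proof}

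\subsection{Non-cellular drawings}

\begin{lemma}\label{lem:noncell}
The non-cellular drawings on $\Sigma$ with $n$ points give $O(n^{\alpha-5/2}4^n)$ matchings.
\end{lemma}

\begin{proof}
Consider the components of $M(\mu)$. For each boundary component without points, add a component with no edges, one face and genus zero. Let $c$ be the total number of components, and let the $j$th have Euler genus $h_j$ and $\beta_j$ faces. Then $\sum\beta_j=\beta$ and $\sum h_j\le h$. Since the drawing is not cellular, either $c\ge2$, or $c=1$ and $h_1\le h-1$.

There are finitely many choices for the surfaces of the components and for the labels and directions of their faces. Fix these, and define $\alpha_j$ from $(h_j,\beta_j)$ by~\eqref{eq:alpha}. The number of possibilities for the $j$th component with $m$ edges is $O((m+1)^{\alpha_j-1}4^m)$. This is Lemma~\ref{lem:cellular}, or the Catalan estimate when $\alpha_j=-1/2$.

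If $c=1$, then $\alpha_1\le\alpha-3/2$ and we are done. If $c\ge2$, replace each $\alpha_j$ by the positive number $\alpha_j'=\alpha_j+3/4$. The convolution of the bounds is $O(n^{\sum\alpha_j'-1}4^n)$, and $\sum\alpha_j'\le\alpha+3-9c/4\le\alpha-3/2$.
\end{proof}

\subsection{The number of non-crossing partitions}

\begin{thm}\label{thm:fixed}
For every compact connected surface $\Sigma$ with non-empty boundary, other than the disk,
\[
C_\Sigma(n)=\frac{4^{2\chi-\beta}\,a(\Sigma)}{\Gamma(\beta-3\chi/2)}\;n^{\beta-3\chi/2-1}\,4^n\left(1+O(n^{-1/2})\right).
\]
\end{thm}

\begin{proof}
A matching determines its partition, so Lemma~\ref{lem:noncell} gives $C_\Sigma(n)\le P_\Sigma(n)+O(n^{\alpha-5/2}4^n)$. Lemmas~\ref{lem:girth} and~\ref{lem:cellular} give $C_\Sigma(n)\ge P_\Sigma(n)-O(n^{\alpha-3/2}4^n)$. The estimate for $P_\Sigma(n)$ in Lemma~\ref{lem:cellular} completes the proof.
\end{proof}

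The M\"obius band, the cylinder and the torus with one hole each have a single cubic scheme. For these surfaces $C_\Sigma(n)$ is asymptotic to $4^{n-1}$, $n\,4^{n-2}$ and $n^{3/2}4^n/(48\sqrt\pi)$, respectively.

\section{Asymptotic enumeration in growing genus}\label{s:growing}

Now $\Sigma$ is orientable of genus $g$ with one boundary component. Subsection~\ref{ss:slides} describes a local move that preserves the partition. Subsection~\ref{ss:rigid} shows that there is no other ambiguity when the dual graph is sparse. Subsections~\ref{ss:count} and~\ref{ss:patterns} estimate $P_g(n)$ and show that most dual graphs are sparse. These results are combined in Subsection~\ref{ss:final}.

\subsection{Permutations and slides}\label{ss:slides}
Label the points $1,\dots,n$ and put $\zeta=(1\,2\,\cdots\,n)$. Permutations are multiplied from right to left, and $\#\sigma$ is the number of cycles of $\sigma$. By orientability, the matching of a drawing pairs $i^+$ with $\sigma(i)^-$ for some permutation $\sigma$. We write $M(\sigma)$ and $G(\sigma)$ for the dual map and its graph.

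The black vertices are the cycles of $\sigma$, and the white vertices are the cycles of $\tau=\sigma^{-1}\zeta$. The edge $i$ joins the two cycles containing $i$. The genus $g(\sigma)$ of $M(\sigma)$ satisfies
\[
\#\sigma+\#\tau=n+1-2g(\sigma).
\]
A partition is non-crossing on $\Sigma$ if and only if it is the partition into cycles of a permutation of genus at most $g$. The number $P_g(n)$ counts the permutations of genus $g$ or, equivalently, the edge-rooted bipartite one-face maps of genus $g$ with $n$ edges.

A \emph{double edge} of $\sigma$ is a pair $\{i,j\}$ of parallel edges of $G(\sigma)$. Let $B$ be the block containing it. Passing from $\sigma$ to $\sigma\,(i\,j)$ splits $B$ into two cycles $B_1$ and $B_2$. It also splits a cycle of $\tau$, so the genus drops by one. The \emph{slides} of $\sigma$ along $\{i,j\}$ are the $|B_1||B_2|$ distinct permutations
\[
\sigma\,(i\,j)\,(i'\,j'),\qquad i'\in B_1,\ j'\in B_2 .
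\]
They include $\sigma$, agree with $\sigma$ outside $B$, have the same partition as $\sigma$, and have genus at most $g(\sigma)$.

For every $B\subseteq\{1,\dots,n\}$, fix a total order on the cyclic permutations of $B$. A double edge in $B$ is \emph{minimal} if $\sigma|_B$ is the least of the restrictions to $B$ of the slides along it. Let $Y(\sigma)$ be the number of double edges that are not minimal.

\begin{lemma}\label{lem:upper}
We have $C_g(n)\le|\{\sigma:g(\sigma)=g,\ Y(\sigma)=0\}|+\sum_{k<g}P_k(n)$.
\end{lemma}

\begin{proof}
The sum accounts for the partitions that come from a permutation of genus less than $g$. For any other non-crossing partition, choose a permutation $\sigma$ of genus $g$ that minimizes the sum of the positions of its cycles in the fixed orders. All slides of $\sigma$ have genus exactly $g$, so the choice of $\sigma$ forces $Y(\sigma)=0$.
\end{proof}

\subsection{Sparse dual graphs}\label{ss:rigid}
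Put $L=\lfloor\log n/\sqrt{\log\log n}\rfloor$. A graph is \emph{sparse} if each of its connected subgraphs with at most $L$ edges has rank at most one. Put also $R=\lfloor L/6\rfloor$ and $D=\lceil(3n)^{1/R}\rceil$. Then $D=\exp(O(\sqrt{\log\log n}))=o(L)$. Throughout this subsection, $n$ is larger than a suitable absolute constant.

\begin{lemma}\label{lem:moore}
Let $H$ be a connected sparse bipartite graph with $1\leq m\le n$ edges and $w$ white vertices, whose black vertices have degree at least two. Then:
\begin{enumerate}
\item[(a)] $m\le2Dw$;
\item[(b)] $H$ has at most $\max(1,10w/L)$ cycles of length at most $L/4$;
\item[(c)] if $w\le4$, then $H$ has rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Repeatedly delete a white vertex of current degree at most $D$ or a black vertex of current degree at most one. There are at most $m/2$ black vertices. So if everything is deleted, then $m\le Dw+m/2$, as required.

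Otherwise, consider the remaining subgraph. In it, at least $D^R\ge3n$ non-backtracking walks of length $2R$ start from a given white vertex. Three of them have the same end. Their union is connected and has at most $L$ edges, so its rank is at most one. But in a connected graph of rank at most one, at most two non-backtracking walks have given ends and length, one for each direction around the cycle. This is a contradiction.

(b) By sparseness, two such cycles are at distance more than $L/2$. If there are at least two, take for each of them the first $\lfloor L/4\rfloor$ edges of a shortest path to another one. These paths are disjoint, and each contains at least $L/10$ white vertices.

(c) If the rank is at least two, $H$ has a connected subgraph of rank two and minimum degree two. If it has $m'$ edges, then it has $m'-1$ vertices, of which at most $m'/2$ are black. So $m'\le2w+2\le10\le L$, contradicting sparseness.
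\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:rigid}
Suppose that $G(\sigma)$ is sparse, that $\sigma'$ has the same partition as $\sigma$, and that $g(\sigma')\le g(\sigma)$. On each block $B$ where they differ, $\sigma'$ agrees with a slide of $\sigma$ along a double edge in $B$.
\end{prop}

\begin{proof}
Put $\rho=\sigma^{-1}\sigma'$ and $\tau'=\sigma'^{-1}\zeta$. The restriction of $\rho$ to each block is an even permutation. The comparison map $K$ is orientable, and its black vertices are the cycles of $\rho$. It has $\#\tau$ white vertices and $\#\tau'\ge\#\tau$ faces.

Delete the trivial components of $K$ and all remaining black leaves, and call the result $K^*$. The difference between the numbers of faces and of white vertices is unchanged. The graph of $K^*$ is obtained by splitting black vertices of $G^*$, the subgraph of $G(\sigma)$ formed by the edges that $\rho$ moves.

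Let $H$ be a component of $G^*$, with $m$ edges and $w$ white vertices. Let $K_H$ be the part of $K^*$ with the same edges as $H$, and let $f$ be its number of faces. The sum of $f-w$ over all $H$ is non-negative. It is therefore enough to prove the following claim: \emph{if $f\ge w$, then $f=w$, $H$ has a single black vertex $B$, and $\sigma'$ agrees with a slide on $B$.} Indeed, the claim forces $f=w$ for every $H$.

Assume that $f\ge w$. Lemma~\ref{lem:moore} applies to $H$, and we use it to bound three kinds of faces of $K_H$.
\begin{itemize}
\item A component that is a tree has one face and at least two white vertices. Such components give at most $w/2$ faces.
\item At most $8m/L\le16Dw/L$ faces have degree greater than $L/4$.
\item Any other face lies in a component that is not a tree, so its boundary contains a cycle. (If the boundary walk traced a tree, it would use both sides of each of its edges, and would then cover the whole component.) Its boundary edges thus contain a cycle of $H$ of length at most $L/4$. An edge borders at most two faces, so there are at most $2\max(1,10w/L)$ such faces.
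\end{itemize}
Hence $w\le f\le(1/2+o(1))w+2$, which gives $w\le4$. By Lemma~\ref{lem:moore}(c), $H$ has rank at most one.

It follows that $K_H$ has rank $r\le1$. Being orientable, all its components are planar. If $K_H$ has $c$ components and $q$ black vertices, then $f=c+r$ and $w+q-m=c-r$. Thus
\[
w-f=(m-q)-2r .
\]
Here $m-q$ is the sum of $|C|-1$ over the cycles $C$ of $\rho$ in $H$. Each black vertex of $H$ contributes a positive even number to this sum. So $f\ge w$ implies that $r=1$, $m-q=2$ and $f=w$, and that $H$ has a single black vertex $B$.

The cycle of $K_H$ is a closed trail of $H$, so it is the unique cycle of $H$. As $H$ has one black vertex, this cycle is a double edge $\{i,j\}$. Since it is a cycle of $K_H$, the points $i$ and $j$ lie in the same cycle of $\rho$. From $m-q=2$ we deduce that $(i\,j)\rho|_B$ is a transposition $(i'\,j')$. Hence $\sigma'=\sigma\,(i\,j)(i'\,j')$ on $B$. Finally, $\sigma'|_B$ is a single cycle, so $i'$ and $j'$ lie in different cycles of $\sigma\,(i\,j)$. This proves the claim.
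\end{proof}

\begin{lemma}\label{lem:lower}
We have $C_g(n)\ge|\{\sigma:g(\sigma)=g,\ Y(\sigma)=0,\ G(\sigma)\text{ sparse}\}|$.
\end{lemma}

\begin{proof}
Suppose that two permutations $\sigma,\sigma'$ in this set have the same partition and differ on a block $B$. Proposition~\ref{prop:rigid} and $Y(\sigma)=0$ give $\sigma|_B<\sigma'|_B$. Exchanging the two permutations gives the opposite inequality.
\end{proof}

\subsection{Counting cellular drawings}\label{ss:count}
Fix $\varepsilon>0$. To prove an estimate uniformly in $g\le(1/2-\varepsilon)n$, it suffices to consider sequences along which $g/n$ has a limit $\theta$, and $g$ is constant or tends to infinity. We do so from now on. The parameter $x$ of~\eqref{eq:param} then tends to a finite limit $x_\theta$, which vanishes exactly when $\theta=0$. Let $\boldsymbol\sigma$ be a uniformly random permutation of $\{1,\dots,n\}$ of genus $g$.

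\begin{lemma}\label{lem:count}
For $g\ge1$ we have $P_g(n)\sim\Phi(n,g)$ and
\[
\frac{P_{g-1}(n)}{P_g(n)}\sim\frac{4\sinh^2x}{n^2},\qquad \frac{P_g(n+1)}{P_g(n)}=O(1).
\]
Moreover, $\#\boldsymbol\sigma/v\to1/2$ in probability.
\end{lemma}

\begin{proof}
\emph{An exact formula.} The underlying graph of a C-decorated tree is bipartite exactly when every cycle is monochromatic in the proper colouring of the tree. The rooted plane trees with $i$ black and $j=n+1-i$ white vertices, the root being white, are counted by the Narayana number $\frac1n\binom ni\binom nj$. Put $A(s)=\operatorname{artanh}s$. There are $\frac{i!}{b!}[s^i]A(s)^b$ permutations of $i$ elements with $b$ cycles, all odd. The signs give a factor $2^v$. By Proposition~\ref{prop:CFF}, the number of permutations of genus $g$ with $b$ cycles is therefore
\begin{equation}\label{eq:exact}
\frac{n!}{4^g\,v!}\binom vb\sum_i\binom{n-1}{i-1}\,[s^i]A(s)^b\;[s^{n+1-i}]A(s)^{v-b}.
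\end{equation}

Put $t=\tanh(x/2)$, so that $A(t)=x/2$. Let $X_1,X_2,\dots$ be independent, with $\PP(X_1=k)=t^k/(kA(t))$ for odd $k\geq1$, and let $S_v=X_1+\dots+X_v$. All moments of $X_1$ stay bounded, and
\[
\EE X_1=\frac{\sinh x}{x},\qquad \EE X_1^2=\frac{\sinh x\cosh x}{x},\qquad \EE S_v=n+1 .
\]
Colour each of the indices $1,\dots,v$ black with probability $1/2$, independently, and let $I$ be the sum of the $X_k$ with black index. Summing~\eqref{eq:exact} over $b$ gives
\begin{equation}\label{eq:prob}
P_g(n)=\frac{n!\,2^v}{4^g\,v!}\;\frac{A(t)^v}{t^{n+1}}\;\PP(S_v=n+1)\;W,\qquad
W=\EE\Big[\tbinom{n-1}{I-1}\Bigm|S_v=n+1\Big].
\end{equation}
This identity is valid for every $t\in(0,1)$, and $W$ does not depend on $t$.

\smallskip
\emph{A local limit estimate.} We claim that
\begin{equation}\label{eq:llt}
\PP(S_v=n+1)\sim\PP(S_{v+2}=n+1)\sim\PP(S_{v+1}=n+2)\sim\frac{\eta_g}{\sqrt{2\pi V}},
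\end{equation}
where $V=\frac{n+1}{4}(\cosh x-\frac{\sinh x}{x})$. Put $\xi_k=(X_k-1)/2$. The sum of $\xi_1,\dots,\xi_v$ has mean $g$ and variance $V$. The three events say that the sums of $v$, $v+2$ and $v+1$ of these variables equal $g$, $g-1$ and $g$, respectively.

If $g$ is constant, the sums converge to a Poisson variable of mean $g$, and $V\to g$. All three probabilities then tend to $e^{-g}g^g/g!$, as claimed. Suppose that $g\to\infty$, so that $\eta_g\to1$. The probability $\PP(\xi_1=0)$ is bounded below. The quantities $\PP(\xi_1=1)$, $\operatorname{Var}\xi_1$ and $\EE|\xi_1-\EE\xi_1|^3$ are all of order $t^2\asymp g/n$. Hence Lyapunov's central limit theorem applies, and $|\EE e^{\mathrm i\phi\xi_1}|^v\le e^{-cg\phi^2}$ on $[-\pi,\pi]$ for some $c>0$. Fourier inversion and dominated convergence give~\eqref{eq:llt}.

\smallskip
\emph{The factor $W$.} On the event $S_v=n+1$ we have
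\[
\binom{n-1}{I-1}=\frac{2^{n-1}}{\pi}\int_{-\pi/2}^{\pi/2}\cos^{n-1}\phi\;e^{\mathrm i(2I-S_v)\phi}\,d\phi .
\]
Averaging over the colours replaces the exponential by $\prod_{k\le v}\cos(X_k\phi)$. By Chebyshev's and Markov's inequalities, for each $\delta>0$ the events
\[
\Big|\sum_{k\le v}X_k^2-(n+1)\cosh x\Big|>\delta n\qquad\text{and}\qquad\sum_{k\le v}X_k^4>\delta n^2
\]
have probability $O(1/n)$. By~\eqref{eq:llt}, their probabilities conditional on $S_v=n+1$ are $O(n^{-1/2})$. Substitute $\phi=\psi/\sqrt n$. The averaged integrand converges in conditional probability to $\exp(-(1+\cosh x_\theta)\psi^2/2)$, and it is dominated by $e^{-\psi^2/4}$. Therefore
\begin{equation}\label{eq:W}
W\sim\frac{2^{n-1}}{\sqrt{\pi n}\,\cosh(x_\theta/2)} .
\end{equation}
This also holds for $g=0$, where the conditioning forces all $X_k=1$.

\smallskip
\emph{Conclusion.} Substituting~\eqref{eq:llt} and~\eqref{eq:W} in~\eqref{eq:prob} gives $P_g(n)\sim\Phi(n,g)$. Applying~\eqref{eq:prob} with the same $t$ to $(n,g-1)$ and to $(n+1,g)$ gives
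\[
\frac{P_{g-1}(n)}{P_g(n)}\sim\frac{16A(t)^2}{v^2}\sim\frac{4\sinh^2x}{n^2},\qquad
\frac{P_g(n+1)}{P_g(n)}\sim\frac{4nA(t)}{vt}=O(1).
\]
Finally, by~\eqref{eq:exact}, $\#\boldsymbol\sigma$ is distributed as the number of black indices under the conditional law weighted by $\binom{n-1}{I-1}/W$. This weight is bounded, by~\eqref{eq:W}. Without it, the number of black indices is binomial with parameters $v$ and $1/2$. The last assertion follows.
\end{proof}

In particular, there is $\kappa=\kappa(\varepsilon)\ge1$ such that, for $0\le g\le(1/2-\varepsilon)n$,
\begin{equation}\label{eq:ratios}
P_g(n+1)\le\kappa P_g(n),\qquad P_{g-1}(n)\le\kappa n^{-2}P_g(n).
\end{equation}
Here $P_g(n)=0$ for $g<0$, and $P_0(n)=\Cat(n)$.

\subsection{Small subgraphs}\label{ss:patterns}
A \emph{pattern} is a non-empty bipartite graph without isolated vertices, with a cyclic order of the edges at each vertex. An \emph{occurrence} of a pattern in a map is an embedding as a subgraph that preserves colours and cyclic orders.

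\begin{lemma}\label{lem:patterns}
Let $H$ be a pattern with $p$ vertices and $m\le n$ edges. The expected number of occurrences of $H$ in $M(\boldsymbol\sigma)$ is at most $(2\kappa^2)^m\,n^{p-m}$. In particular, $G(\boldsymbol\sigma)$ is sparse with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $f\le m$ be the number of boundary walks of $H$, and choose one step in each walk. Given an occurrence in $M(\sigma)$, cut the surface along it and cap the $f$ resulting circles. The surface remains connected, because the only face of $M(\sigma)$ is not cut. We get a bipartite map with $n+m$ edges and $f+1$ faces, in which the caps are bounded by disjoint cycles. By Euler's formula its genus $g'$ satisfies
\[
2(g-g')=f+m-p,\qquad\text{so}\quad 0\le g-g'\le m .
\]
On each cap, delete the edge given by the chosen step, and record the edge that follows it along the cap. The result is a bipartite one-face map of genus $g'$ with $n+m-f$ edges. We root it at the first recorded edge.

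The rest of the boundary of a cap is a segment of the contour of this face. It starts at the recorded edge, and its length and starting colour are known from $H$. So we can restore the deleted edges and reglue the caps as prescribed by $H$. This recovers the map and the occurrence, and at most $n$ choices remain for the root of $M(\sigma)$. The number of pairs formed by $\sigma$ and an occurrence is thus at most $(2n)^fP_{g'}(n+m-f)$. By~\eqref{eq:ratios}, this is at most
\[
(2n)^f\kappa^m(\kappa n^{-2})^{g-g'}P_g(n)\le(2\kappa^2)^m\,n^{p-m}P_g(n).
\]

A graph that is not sparse contains a connected subgraph of rank two and minimum degree two with at most $L$ edges. There are $O(L^3)$ such patterns, and each has $p-m=-1$. Since $L=o(\log n)$, their total expected number of occurrences is $o(1)$.
\end{proof}

\subsection{The number of non-crossing partitions}\label{ss:final}

\begin{lemma}\label{lem:poisson}
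The variable $Y(\boldsymbol\sigma)$ converges in law to a Poisson variable of mean $\lambda(x_\theta)$.
\end{lemma}

\begin{proof}
Write $Y=Y(\boldsymbol\sigma)$. The map $(\sigma,\{i,j\})\mapsto(\sigma\,(i\,j),\{i,j\})$ is injective, so $\EE Y\le\binom n2P_{g-1}(n)/P_g(n)$. By Lemma~\ref{lem:count}, this settles the case $\theta=0$.

Let $\theta>0$ and fix $k\geq1$. The $k$th factorial moment of $Y$ is the expected number of ordered $k$-tuples of distinct non-minimal double edges. If two members of a tuple share a vertex, the union of the tuple is one of finitely many patterns with more edges than vertices. By Lemma~\ref{lem:patterns}, such tuples contribute $O(1/n)$.

For a vertex-disjoint tuple $\{i_1,j_1\},\dots,\{i_k,j_k\}$, put $\sigma_0=\sigma\,(i_1\,j_1)\cdots(i_k\,j_k)$. This permutation has genus $g-k$, and the $2k$ edges are pairwise disjoint in $G(\sigma_0)$. Conversely, any permutation $\sigma_0$ of genus $g-k$ with $k$ such pairs of edges gives a permutation of genus $g$ with $k$ vertex-disjoint double edges.

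For any two cycles of $\sigma_0$, exactly one pair with a point in each of them produces a minimal double edge. If $\sigma_0$ has $b$ cycles, we must therefore avoid $\binom b2$ of the $\binom n2$ pairs. By Lemma~\ref{lem:patterns}, the average number of pairs of edges of $G(\sigma_0)$ that share a vertex is $O(n)$. Hence the disjointness condition excludes $O(n^{2k-1})$ tuples on average. Taking $\sigma_0$ uniformly at random, we obtain
\[
\EE\big[Y(Y-1)\cdots(Y-k+1)\big]=\frac{P_{g-k}(n)}{P_g(n)}\left(\EE\Big[\Big(\tbinom n2-\tbinom b2\Big)^{k}\Big]+O(n^{2k-1})\right)+O(1/n).
\]
By Lemma~\ref{lem:count}, $b/n\to x_\theta/(2\sinh x_\theta)$ in probability, and the right-hand side tends to
\[
\left(4\sinh^2x_\theta\right)^k\left(\frac12-\frac{x_\theta^2}{8\sinh^2x_\theta}\right)^k=\lambda(x_\theta)^k .
\]
The method of moments completes the proof.
\end{proof}

\begin{thm}\label{thm:growing}
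Let $\varepsilon>0$. As $n\to\infty$, uniformly in $1\le g\le(1/2-\varepsilon)n$,
\[
C_g(n)\sim e^{-\lambda(x)}P_g(n)\sim e^{-\lambda(x)}\Phi(n,g).
\]
In this range, $C_g(n)\sim P_g(n)$ if and only if $g=o(n)$.
\end{thm}

\begin{proof}
By~\eqref{eq:ratios}, $\sum_{k<g}P_k(n)=O(n^{-2}P_g(n))$. Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:patterns} then give
\[
C_g(n)/P_g(n)=\PP(Y(\boldsymbol\sigma)=0)+o(1).
\]
Now apply Lemmas~\ref{lem:poisson} and~\ref{lem:count}. The last statement holds because $\lambda(0)=0$ and $\lambda(x)>0$ for $x>0$.
\end{proof}

\section{Arbitrary surfaces of arbitrary genus}\label{s:log}

We combine Theorem~\ref{thm:growing} with an encoding by spanning trees.

\subsection{The logarithmic estimate}

\begin{thm}\label{thm:log}
Fix $\beta\geq1$. As $n\to\infty$, uniformly over all compact connected surfaces $\Sigma$ with $\beta$ boundary components,
\[
\log C_\Sigma(n)=(1+o(1))\big(n\log4+\min(h,n)\log n\big),
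\]
where $h$ is the Euler genus of $\Sigma$.
\end{thm}

\begin{proof}
For the lower bound, fix $\varepsilon>0$. Let $g$ be the smaller of $\max(0,\lfloor(h-1)/2\rfloor)$ and $\lfloor(1/2-\varepsilon)n\rfloor$. Then $\Sigma$ is obtained from the orientable surface of genus $g$ with one boundary component by adding handles, cross-caps and holes. These can be added away from any given drawing, so $C_\Sigma(n)\ge C_g(n)$. By Theorem~\ref{thm:growing} and~\eqref{eq:ratios}, there is $c_\varepsilon>0$ such that
\[
C_\Sigma(n)\ge c_\varepsilon P_g(n)\ge c_\varepsilon\,\Cat(n)\,(n^2/\kappa)^g
\]
for large $n$. We have $2g\ge(1-2\varepsilon)\min(h,n)-2$. Take logarithms and let $\varepsilon\to0$.

For the upper bound, the dual map of a drawing has at most $\beta$ faces and at most $\beta$ components. By Euler's formula its rank satisfies $r\le\min(h+\beta,n)$. A component with $m_j$ edges and rank $r_j$ can be encoded by a rooted plane spanning tree, together with the positions, the pairing and the twists of the other $2r_j$ half-edges. This leaves at most
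\[
4^{m_j}\binom{2m_j}{2r_j}(2r_j-1)!!\;2^{r_j}\le4^{m_j}\frac{(2n)^{2r_j}}{r_j!}
\]
possibilities. The numbers $m_j$ and $r_j$, the colours, and the labels, marks and directions of the faces can be chosen in $n^{O(1)}$ ways. Since $\prod_j1/r_j!\le\beta^r/r!$, we get
\[
\log C_\Sigma(n)\le n\log4+O(\log n)+\max_{1\le r\le\min(h+\beta,n)}\Big(r\log n+r\log\frac{4e\beta n}{r}\Big).
\]
The last term is $o(n)$ for $r\le n/\sqrt{\log n}$, and $O(r\log\log n)$ for larger $r$. In both cases it is $o(n+r\log n)$, which proves the upper bound.
\end{proof}

\para{Further research.}
Two regimes are covered here only at the logarithmic precision of Theorem~\ref{thm:log}. The first is growing genus on surfaces that are non-orientable or have several boundary components. The comparison map is still available there, but our argument would need substitutes for Lemmas~\ref{lem:count} and~\ref{lem:patterns} and a new analysis of the local moves. The second is the regime $g/n\to1/2$, where $\lambda(x)\to\infty$ and $C_g(n)$ eventually reaches the Bell number. It would be interesting to locate precisely the genus at which almost all partitions become non-crossing.

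\end{document}
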